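\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The artificial compressibility method outside an arbitrary Lipschitz obstacle: optimal decay of the acoustic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\pe}{p^{\varepsilon}}
\newcommand{\Ne}{N^{\varepsilon}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\LL}{L^2_tL^2_x}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

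\begin{abstract}
We consider the hyperbolic artificial compressibility approximation of the incompressible Navier--Stokes equations in a three dimensional exterior domain with the no-slip condition. Donatelli and Marcati proved its convergence outside a smooth strictly convex obstacle, for well prepared data and under an additional boundary condition on the pressure. We treat every Lipschitz obstacle and all data of bounded energy, with no condition on the pressure. The acoustic waves are $O(\e^{1/14})$ in $L^2_tL^2_{loc}$, however strongly the obstacle traps rays, and the exponent $1/14$ is optimal even among smooth obstacles. The proof combines a boundary layer estimate with a Morawetz inequality, used in the whole space and across the obstacle.
\end{abstract}

\section{Introduction}

We study an approximation of the weak solutions of the $3$-D Navier--Stokes equations in the exterior $\Omega$ of a bounded obstacle. Obstacles met in practice, such as a wing with a flap, a cluster of particles or a body with a cavity, have edges, several components or concave parts. Sound can bounce between their walls for a long time. Our purpose is to determine how much this can slow down an approximation based on a slightly compressible fluid.

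With unit viscosity and no external force, the incompressible flow is governed by
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=0,\qquad \dive u=0,\qquad u|_{\partial\Omega}=0.
\end{equation}
The notion of solution goes back to Leray \cite{Le}.

\begin{definition}
A divergence free field $u\in L^2(0,T;H^1_0(\Omega))$, weakly continuous from $[0,T]$ to $L^2(\Omega)$, is a \emph{weak solution} of \eqref{NS} if it satisfies the first equation when tested with divergence free fields in $C_c^\infty((0,T)\times\Omega)$. It is a \emph{Leray weak solution} if moreover
\[
\frac12\int_\Omega|u(t)|^2dx+\int_0^t\!\!\int_\Omega|\nabla u|^2dxds\le\frac12\int_\Omega|u(0)|^2dx\qquad\text{for all }t\in[0,T].
\]
\end{definition}

The artificial compressibility method of Chorin \cite{Ch} and Temam \cite{Te} relaxes the constraint $\dive u=0$ and leads to the system
\begin{equation}\label{AC}
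\begin{cases}
\partial_t\ue+\nabla\pe=\Delta\ue-(\ue\cdot\nabla)\ue-\frac12(\dive\ue)\ue,\\
\e\partial_t\pe+\dive\ue=0.
\end{cases}
\end{equation}
It carries acoustic waves of speed $\e^{-1/2}$, described by $\sqrt\e\,\pe$ and by the gradient part $Q\ue$ of the velocity. Bounded domains are treated in \cite{Te}. In $\R^3$, Donatelli and Marcati \cite{DM06} controlled these waves by Strichartz estimates, as Desjardins and Grenier \cite{DG} had done in the low Mach number limit. The suitability of the limit is studied in \cite{DS} and, for another scheme with slip conditions, in \cite{BS}.

The work closest to ours is that of Donatelli and Marcati \cite{DM10}. They assume that the obstacle is smooth and strictly convex, that $\ue_0$ converges strongly to the incompressible datum and $\sqrt\e\,\pe_0\to0$ in $L^2$, and that $\Delta^{-\alpha}\pe|_{\partial\Omega}=0$ for $\alpha\ge1/2$. They obtain convergence to a Leray weak solution, with $Q\ue=O(\e^{(6-q)/(36q)})$ in $L^2_tL^q_x$ for $4\le q<6$. The hypotheses on the obstacle and on the pressure give access to the Strichartz estimates for the Dirichlet wave equation \cite{SS,Bu03}.

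For the related low Mach number limit, general exterior domains have been treated under slip conditions by spectral methods \cite{FKKS,FKMN}. These give local strong convergence, with rates on fixed frequency windows. High frequencies are a real obstruction for the inviscid wave equation: with trapped rays the local energy has no uniform decay rate \cite{Ra}, and the general bound is logarithmic \cite{Bu98}. In bounded domains, Desjardins, Grenier, Lions and Masmoudi \cite{DGLM} discovered that the no-slip condition damps acoustic modes in a boundary layer (see also \cite{JM}), although this fails in a ball. We know of no earlier algebraic rate for the whole acoustic field outside a general obstacle.

We show that in an exterior domain the no-slip condition yields such a rate for every shape. Extend $\ue$ by zero and write it in $\R^3$ as $w+\nabla\psi$ with $\dive w=0$. At time frequency $\tau$ the vorticity is essentially confined to a layer of width $\tau^{-1/2}$, and $w$ has size $\tau^{-1/4}$. Inside the obstacle $\nabla\psi=-w$, so $\psi$ is almost locally constant there. We apply a multiplier of Morawetz type \cite{Mo,PV} to $\psi$ \emph{in the whole space}. For a locally constant $\psi$ the contribution of the obstacle has the favourable sign, whatever its geometry. With $\omega=\sqrt\e\,\tau$, this bounds the waves by $\omega\tau^{-1/4}$, while viscosity bounds them by $\omega^{-1}$. The two bounds meet at $\omega=\e^{-1/14}$. Waves bouncing between two nearly flat walls show that this balance is optimal.

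Section 2 collects the tools, and Section 3 states the results. Section 4 contains the energy bounds and Section 5 the acoustic estimate. Strong convergence is proved in Section 6, the main theorem in Section 7, and optimality in Section 8.

\section{Notations and Preliminaries}

Throughout, $K\subset\R^3$ is a bounded open set with Lipschitz boundary, possibly disconnected, and $\Omega=\R^3\setminus\overline K$ is connected. We fix $R\ge1$ with $\overline K\subset B_R=\{|x|<R\}$, and a radial $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$. The set $\mathcal O=\Omega\cap B_{2R}$ is a bounded connected Lipschitz domain.

\subsection{Spaces and operators}

\emph{Functions on $\Omega$ are extended by zero to $\R^3$.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $(f,g)=\int f\cdot g\,dx$ (bilinear also for complex functions), and $\jx=(1+|x|^2)^{1/2}$. The space $\dot H^1$ is the completion of $C_c^\infty(\R^3)$ for $\|\nabla\cdot\|_2$. In Sections 2--7, $A\lesssim B$ means $A\le CB$, where $C$ depends only on $\Omega$, $T$, the Lebesgue exponents and the energy bound $E_0$ of Section 3.

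Let $Q$ be the orthogonal projection of $L^2(\Omega)^3$ onto the gradients, and let $P=I-Q$. The range of $P$ is the closure of the divergence free fields in $C_c^\infty(\Omega)$. The corresponding projections in the whole space are $Q_0=\nabla\Delta^{-1}\dive$ and $P_0=I-Q_0$.

\begin{lemma}\label{lQ}
For $v\in L^2(\Omega)^3$ one has $\|Qv-Q_0v\|_{L^2(\Omega)}\lesssim\|Q_0v\|_{L^2(K)}$.
\end{lemma}
\begin{proof}
On $\Omega$ we have $Qv-Q_0v=Q(P_0v|_\Omega)=:\nabla\phi$. By Poincar\'e's inequality and Sobolev extension from $\mathcal O$, we can extend $\phi$ to $\R^3$ with $\|\nabla\phi\|_{L^2(K)}\lesssim\|\nabla\phi\|_{L^2(\Omega)}$. Since $(P_0v,\nabla\phi)=0$ and $P_0v=-Q_0v$ on $K$,
\[
\int_\Omega|\nabla\phi|^2=\int_\Omega P_0v\cdot\nabla\phi=\int_KQ_0v\cdot\nabla\phi.\qedhere
\]
\end{proof}

For $0<\eta\le1$ let $J_\eta$ be the convolution with a standard even mollifier supported in $B_\eta$. For $p\le q$,
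\begin{equation}\label{moll}
\begin{gathered}
\|\nabla^kJ_\eta v\|_q\lesssim\eta^{-k-3(\frac1p-\frac1q)}\|v\|_p,\\
\|v-J_\eta v\|_2\lesssim\eta\|\nabla v\|_2,\qquad\|v-J_\eta v\|_4\lesssim\eta^{1/4}\|\nabla v\|_2 .
\end{gathered}
\end{equation}
Let $\Sigma_\eta=\{x\in\Omega:\dist(x,K)\le3\eta\}$. Let $\chi_\eta$ be smooth, with values in $[0,1]$, equal to $0$ where $\dist(x,K)\le\eta$ and to $1$ on $\Omega\setminus\Sigma_\eta$, and with $|\nabla^k\chi_\eta|\lesssim\eta^{-k}$. In Lipschitz charts, the one dimensional Poincar\'e inequality and the trace theorem give
\begin{equation}\label{layer}
\|v\|_{L^2(\Sigma_\eta)}\lesssim\eta\|\nabla v\|_2\quad(v\in H^1_0(\Omega)),\qquad
\|A\|_{L^2(\Sigma_\eta)}\lesssim\eta^{1/2}\|\nabla A\|_2\quad(A\in\dot H^1).
\end{equation}

\subsection{Dispersive estimates in the whole space}

If $(v,r)$ solves $\partial_sv+\nabla r=0$, $\partial_sr+\dive v=0$ in $\R^3$ with data $F=(F_1,F_2)$, then $Q_0v(s)=\mathcal A(s)F$, where
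\[
\mathcal A(s)F=\cos(s|D|)Q_0F_1-\nabla|D|^{-1}\sin(s|D|)F_2,\qquad|D|=\sqrt{-\Delta}.
\]
The estimate of Strichartz \cite{St} reads
\begin{equation}\label{str}
\|\mathcal A(s)F\|_{L^4(\R\times\R^3)}\lesssim\|F\|_{\dot H^{1/2}(\R^3)}.
\end{equation}
For sources near the obstacle we use Huygens' principle, in the spirit of \cite{SS}.

\begin{lemma}\label{lout}
Let $\lambda\ge1$, $s_0\ge2$, $J=J_{1/\lambda}$, and let $S(s)$ be supported in $\overline B_{2R}$ for all $s$. Then
\[
\Big\|\int_0^s\mathcal A(s-s')JS(s')\,ds'\Big\|_{L^2(0,s_0;L^4)}\lesssim\lambda^{3/4}(\log s_0)^{1/2}\|S\|_{L^2(0,s_0;L^2)}.
\]
\end{lemma}
\begin{proof}
Let $\rho=2R+1$, and let $F$ be supported in $\overline B_{2R}$ with $\|F\|_2=1$. For all $\sigma$ we have $\|\mathcal A(\sigma)JF\|_2\lesssim1$ and $\|\mathcal A(\sigma)JF\|_4\lesssim\lambda^{3/4}$.

The kernel of $|D|^{-1}\sin(\sigma|D|)$ is the surface measure of $\{|x|=\sigma\}$ divided by $4\pi\sigma$. By integration in $\sigma$, the kernel of $\cos(\sigma|D|)(-\Delta)^{-1}$ is $\Gamma_\sigma=\mathbf 1_{\{|x|>\sigma\}}/(4\pi|x|)$. Thus $\cos(\sigma|D|)Q_0=-\nabla\dive\,\Gamma_\sigma*$.

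Let $\sigma>2\rho$. Then $\mathcal A(\sigma)JF$ vanishes for $|x|<\sigma-\rho$ and is $O(|x|^{-3})$ for $|x|>\sigma+\rho$. On the remaining shell, we let one derivative fall on $\Gamma_\sigma$ and find
\[
|\mathcal A(\sigma)JF(x)|\lesssim\sigma^{-1}\int_{|y-x|=\sigma}|\nabla JF|\,dS+\sigma^{-2}\|\nabla JF\|_1\lesssim\sigma^{-1}\lambda^{3/2}.
\]
Here we used that the sphere meets $B_\rho$ in a set of bounded area, and that $\int_{|y-x|=\sigma}|\phi|^2dS\le2\|\phi\|_2\|\nabla\phi\|_2$.

We have thus split $\mathcal A(\sigma)JF=a(\sigma)F+b(\sigma)F$ as follows. The term $a(\sigma)F$ is zero for $\sigma\le2\rho$ and is supported in $\{||x|-\sigma|\le\rho\}$, and
\[
\|a(\sigma)F\|_4\lesssim\lambda^{3/4}\sigma^{-1/2},\qquad\|b(\sigma)F\|_4\lesssim\lambda^{3/4}(1+\sigma)^{-9/4}.
\]
Young's inequality handles $b$. Each $x$ belongs to the shell only for $\sigma$ in an interval of length $2\rho$. By the Cauchy--Schwarz and Minkowski inequalities,
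\[
\Big\|\int_0^sa(\sigma)S(s-\sigma)d\sigma\Big\|_4^2\le2\rho\int_0^s\|a(\sigma)S(s-\sigma)\|_4^2d\sigma
\lesssim\lambda^{3/2}\!\int_{2\rho<\sigma<s}\!\|S(s-\sigma)\|_2^2\frac{d\sigma}\sigma .
\]
It remains to integrate in $s$.
\end{proof}

\subsection{Preliminary lemmas}

We use Bogovski\u\i's operator $\mathcal B$ on the bounded Lipschitz domain $\mathcal O$. It is linear, it is bounded from $L^2(\mathcal O)$ to $H^1_0(\mathcal O)^3$ and from $(H^1(\mathcal O))'$ to $L^2(\mathcal O)^3$, and $\dive\mathcal Bg=g$ whenever $\int_{\mathcal O}g=0$; see \cite{GHH}. It provides the test fields that replace a boundary condition for the pressure.

\begin{lemma}\label{lW}
For $L\ge R$ and $G\in L^2(\Omega\cap B_{2L})$ put
\[
W_0=\nabla\Delta^{-1}G,\qquad W_1[G]=\chi W_0-\mathcal B\dive(\chi W_0),\qquad W[G]=W_0-W_1[G].
\]
Then $W[G]\in H^1_0(\Omega)^3$, $\dive W[G]=G$, and
\begin{gather*}
\|\nabla W[G]\|_2\lesssim\|G\|_2,\qquad\|W[G]\|_2+\|W_0\|_2\lesssim L\|G\|_2,\\
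\|W_1[G]\|_2\lesssim\|W_0\|_{L^2(B_{2R})}\lesssim\|G\|_2 .
\end{gather*}
\end{lemma}
\begin{proof}
The function $\dive(\chi W_0)=\chi G+\nabla\chi\cdot W_0$ vanishes outside $\mathcal O$ and has zero integral. Hence $\dive W_1[G]=0$, and $W[G]=(1-\chi)W_0+\mathcal B\dive(\chi W_0)\in H^1_0(\Omega)^3$. We have $\|W_0\|_6\lesssim\|\nabla W_0\|_2=\|G\|_2$ and $\|W_0\|_2\lesssim\|G\|_{6/5}\lesssim L\|G\|_2$. Finally, extending $\phi\in H^1(\mathcal O)$ to $\R^3$ gives $\int_{\mathcal O}\phi\dive(\chi W_0)=-(\chi W_0,\nabla\phi)$. So the norm of $\dive(\chi W_0)$ in $(H^1(\mathcal O))'$ is $\lesssim\|W_0\|_{L^2(B_{2R})}$.
\end{proof}

Next we construct the multiplier. The Hessian of $\jx$ has radial eigenvalue $\jx^{-3}$ and tangential eigenvalues $\jx^{-1}$, and $-\Delta^2\jx=15\jx^{-7}$. The Hessian of $-\jx^{1/2}$ has tangential eigenvalues $-\frac12\jx^{-3/2}$. As $|x|\to\infty$, its radial eigenvalue is asymptotic to $\frac14|x|^{-3/2}$, and $\Delta^2\jx^{1/2}\sim\frac9{16}|x|^{-7/2}$. Therefore, for a small fixed $c>0$, the function $a=\jx-c\jx^{1/2}$ satisfies
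\begin{equation}\label{a}
\nabla^2a\gtrsim\jx^{-3/2}I,\qquad-\Delta^2a\gtrsim\jx^{-7/2},\qquad|\nabla^ka|\lesssim\jx^{1-k}.
\end{equation}
For $L\ge R$, $\theta>0$ and $\omega\in\R$ we set $\vartheta(x)=\chi(Rx/L)^2$, $X=\vartheta\nabla a$, $\mu=\theta\vartheta\jx^{-3/2}$ and
\begin{gather*}
M\psi=X\cdot\nabla\psi+(\tfrac12\dive X-\mu)\psi,\\
I_\omega(\psi)=\int_{\R^3}\vartheta\jx^{-3/2}\big(|\nabla\psi|^2+(\omega^2+\jx^{-2})|\psi|^2\big)dx .
\end{gather*}
Note that $\vartheta=1$ on $B_L$ and that $\vartheta$ is supported in $B_{2L}$.

\begin{lemma}\label{lM}
There is $\theta>0$, independent of $L$ and $\omega$, such that $\frac12\dive X-\mu\ge0$ on $K$ and such that every complex $\psi\in\dot H^1\cap H^2_{loc}(\R^3)$ satisfies $\|M\psi\|_2\lesssim\|\nabla\psi\|_2$ and
\[
I_\omega(\psi)\le-C\re(\Delta\psi+\omega^2\psi,M\bar\psi)+CL^{-1}\|\nabla\psi\|_2^2 .
\]
\end{lemma}
\begin{proof}
The bound on $M\psi$ is Hardy's inequality. Integration by parts shows that $-\re(\Delta\psi+\omega^2\psi,M\bar\psi)$ equals
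\[
\int\re\big(\partial_iX_j\,\partial_i\psi\,\partial_j\bar\psi\big)-\mu|\nabla\psi|^2+\big(\omega^2\mu+\tfrac12\Delta\mu-\tfrac14\Delta\dive X\big)|\psi|^2\,dx .
\]
For small $\theta$, the terms in which $\vartheta$ is not differentiated are $\gtrsim I_\omega(\psi)$ by \eqref{a}. The other terms are bounded in modulus by
\[
C\int_{L\le|x|\le2L}\big(L^{-1}|\nabla\psi|^2+L^{-3}|\psi|^2\big)dx\lesssim L^{-1}\|\nabla\psi\|_2^2,
\]
again by Hardy's inequality. On $K$ we have $\dive X=\Delta a\gtrsim1$.
\end{proof}

Finally we recall a theorem of Simon \cite{Si}. Let $B$ be a ball. A family bounded in $L^2(0,T;H^1(B))$ is relatively compact in $L^2(0,T;L^2(B))$ if $\|f(\cdot+h)-f\|_{L^2(0,T-h;L^2(B))}\to0$ uniformly as $h\to0$.

\section{Approximating system and main result}

We supplement \eqref{AC} with initial data $(\ue_0,\pe_0)\in L^2(\Omega)^4$ and with the single boundary condition $\ue|_{\partial\Omega}=0$. We write
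\[
\Ne=(\ue\cdot\nabla)\ue+\tfrac12(\dive\ue)\ue,\qquad E^\e(t)=\tfrac12\|\ue(t)\|_2^2+\tfrac\e2\|\pe(t)\|_2^2 .
\]
A \emph{weak solution} of \eqref{AC} is a distributional solution that is weakly continuous from $[0,T]$ to $L^2(\Omega)^4$, takes the initial data, and satisfies $\ue\in L^2(0,T;H^1_0(\Omega))$ and
\begin{equation}\label{en}
E^\e(t)+\int_0^t\|\nabla\ue\|_2^2\,ds\le E^\e(0)\qquad\text{for all }t\in[0,T].
\end{equation}
The usual Galerkin construction \cite[Chapter III, \S8]{Te} provides such solutions. On the data we assume only
\begin{equation}\tag{\bf ID}\label{ID}
E^\e(0)\le E_0,\qquad\ue_0\rightharpoonup u_0\quad\text{weakly in }L^2(\Omega).
\end{equation}
In particular the acoustic waves may carry initial energy of order one.

\begin{theorem}\label{tM}
Let $\Omega$ be any exterior Lipschitz domain as in Section 2. Let $(\ue,\pe)$, $0<\e\le\frac12$, be weak solutions of \eqref{AC} satisfying \eqref{ID}. Then:
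\begin{itemize}
\item[\bf(i)] The acoustic waves satisfy
\[
\big\|\jx^{-3/4}Q\ue\big\|_{L^2((0,T)\times\Omega)}+\big\|\jx^{-3/4}\sqrt\e\,\pe\big\|_{L^2((0,T)\times\Omega)}\lesssim\e^{1/14}.
\]
\item[\bf(ii)] For every $2<q<6$,
\[
\|Q_0\ue\|_{L^2(0,T;L^q(\R^3))}\lesssim\e^{\gamma_q}|\log\e|^{1/2},\qquad\gamma_q=\frac{\min\{q-2,\,6-q\}}{28q}.
\]
If $\partial\Omega$ is of class $C^2$, the same bound holds for $Q\ue$ in $L^2(0,T;L^q(\Omega))$.
\end{itemize}
Moreover, every sequence $\e\to0$ has a subsequence along which the following hold.
\begin{itemize}
\item[\bf(iii)] $\ue\rightharpoonup u$ in $L^2(0,T;H^1_0(\Omega))$. Both $\ue$ and $P\ue$ converge to $u$ strongly in $L^2(0,T;L^2(\Omega\cap B))$, for every ball $B$.
\item[\bf(iv)] $\pe\to p$ in $\mathcal D'((0,T)\times\Omega)$, and $(u,p)$ solves \eqref{NS} in distributions.
\item[\bf(v)] $u$ is a weak solution with $u(0)=Pu_0$.
\item[\bf(vi)] For all $t\in[0,T]$,
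\[
\tfrac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds\le\liminf E^\e(0).
\]
In particular, $u$ is a Leray weak solution if $\ue_0\to u_0=Pu_0$ and $\sqrt\e\,\pe_0\to0$ strongly in $L^2(\Omega)$.
\end{itemize}
\end{theorem}

The rate in (i) cannot be improved, even for smooth obstacles and well prepared data.

\begin{theorem}\label{tO}
For every $\gamma>1/14$ there are an exterior domain $\Omega$ with $C^\infty$ boundary, a sequence $\e\to0$, and data with $\pe_0=0$ and $\ue_0\to0$ in $L^2(\Omega)$, such that all the corresponding weak solutions satisfy
\[
\e^{-\gamma}\|Q\ue\|_{L^2(0,T;L^2(\Omega\cap B_2))}\longrightarrow\infty\qquad\text{for every }T>0.
\]
\end{theorem}

\begin{remark}
Theorem \ref{tM} applies in particular in the setting of \cite{DM10}. There, (ii) improves the exponent $(6-q)/(36q)$ to any exponent below $(6-q)/(28q)$, and it adds the range $2<q<4$. We do not claim that $\gamma_q$ is optimal, nor that $1/14$ is optimal for each individual obstacle.
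\end{remark}

\section{Energy estimates}

We record the bounds that follow from \eqref{en}.

\begin{proposition}\label{pE}
Under \eqref{ID}, uniformly in $\e$:
\begin{align}
&\ue,\ \sqrt\e\,\pe&&\text{are bounded in }L^\infty_tL^2_x,\label{E1}\\
&\ue,\ P_0\ue,\ Q_0\ue&&\text{are bounded in }L^2(0,T;H^1(\R^3)),\label{E2}\\
&\Ne&&\text{is bounded in }L^2_tL^1_x\cap L^{4/3}_tL^{6/5}_x\cap L^1_tL^{3/2}_x.\label{E3}
\end{align}
For every $W\in H^1_0(\Omega)^3$,
\begin{equation}\label{weak}
\partial_t(\ue,W)=(\pe,\dive W)-(\nabla\ue,\nabla W)-(\Ne,W).
\end{equation}
Moreover $\e\partial_t\pe+\dive\ue=0$ holds in $(0,T)\times\R^3$.
\end{proposition}
\begin{proof}
The zero extension maps $H^1_0(\Omega)$ into $H^1(\R^3)$ and commutes with first derivatives, and $P_0,Q_0$ are bounded on $H^1(\R^3)$. This gives \eqref{E1}, \eqref{E2} and the last assertion. By Sobolev's inequality and interpolation, $\ue$ is bounded in $L^\infty_tL^2_x\cap L^4_tL^3_x\cap L^2_tL^6_x$. Then \eqref{E3} is H\"older's inequality, and \eqref{weak} follows by density.
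\end{proof}

\section{Acoustic pressure wave equation}

The aim of this section is the following estimate.

\begin{theorem}\label{tA}
Under \eqref{ID},
\[
\|\jx^{-3/4}Q_0\ue\|_{L^2((0,T)\times\R^3)}+\|\jx^{-3/4}\sqrt\e\,\pe\|_{L^2((0,T)\times\R^3)}\lesssim\e^{1/14}.
\]
\end{theorem}

\subsection{The boundary layer}

We first show that $P_0\ue$ varies slowly in time. As in Kato's work \cite{Ka} on the inviscid limit, we cut off a vector potential near the boundary.

\begin{lemma}\label{lT}
For $0<\eta\le1$ there is a linear operator $T_\eta$ on $L^2(\R^3)^3$, of norm $\lesssim\eta^{-1/2}$ and with divergence free values, such that
\[
\|P_0\ue-T_\eta\ue\|_{\LL}\lesssim\eta^{1/2},\qquad\|\partial_tT_\eta\ue\|_{\LL}\lesssim\eta^{-3/2}.
\]
\end{lemma}
\begin{proof}
Given $Z\in L^2(\R^3)^3$, let $A=\curl(-\Delta)^{-1}Z\in\dot H^1$. Then $\curl A=P_0Z$ and $\|\nabla A\|_2\le\|Z\|_2$. The field $W_Z=\curl(\chi_\eta J_\eta A)$ is divergence free and belongs to $H^1_0(\Omega)^3$. From \eqref{moll}, \eqref{layer} and $\|J_\eta A\|_\infty\lesssim\eta^{-1/2}\|A\|_6$ we obtain
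\begin{gather*}
\|W_Z\|_2\lesssim\eta^{-1/2}\|Z\|_2,\qquad\|\nabla W_Z\|_2+\|W_Z\|_\infty\lesssim\eta^{-3/2}\|Z\|_2,\\
\|A-\chi_\eta J_\eta A\|_{L^2(\Omega)}\lesssim\eta^{1/2}\|Z\|_2 .
\end{gather*}
Define $T_\eta$ by $(T_\eta v,Z)=(v,W_Z)$. Its values are divergence free, because $W_Z=0$ when $Z$ is a gradient. Since $\curl\ue$ vanishes on $K$,
\[
|(P_0\ue-T_\eta\ue,Z)|=|(\curl\ue,A-\chi_\eta J_\eta A)|\lesssim\eta^{1/2}\|\nabla\ue\|_2\|Z\|_2 .
\]
By \eqref{weak}, $|\partial_t(T_\eta\ue,Z)|\lesssim\eta^{-3/2}(\|\nabla\ue\|_2+\|\Ne\|_1)\|Z\|_2$. We conclude with \eqref{E2} and \eqref{E3}.
\end{proof}

Until the end of Section 6 we use the parameters
\[
\delta=\sqrt\e,\qquad\lambda=\e^{-1/14},\qquad L=\lambda^2,\qquad\text{so that}\quad\delta=\lambda^{-7}.
\]
We may assume that $\e$ is small, since otherwise the estimates follow from the energy bounds. Choose $\zeta\in C_c^\infty(0,T)$ with $0\le\zeta\le1$, $\zeta=1$ on $[\lambda^{-2},T-\lambda^{-2}]$ and $|\zeta'|\lesssim\lambda^2$. Then $\|\zeta'\|_{L^1}\lesssim1$ and $\|\zeta'\|_{L^2}\lesssim\lambda$. On $\R\times\R^3$ we define
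\[
U=\zeta\ue,\quad r=\delta\zeta\pe,\quad g=\delta\zeta'\pe,\quad w=P_0U,\quad\nabla\psi=Q_0U,\quad w_\eta=T_\eta U,
\]
with $\psi(t)\in\dot H^1$. Let $f$ be the functional
\[
\langle f,W\rangle=-(\nabla U,\nabla W)-(\zeta\Ne,W)+(\zeta'\ue,W).
\]
The system becomes
\begin{align}
\delta\partial_t(U,W)&=(r,\dive W)+\delta\langle f,W\rangle&&\text{for }W\in H^1_0(\Omega)^3,\label{S1}\\
\delta\partial_tr+\Delta\psi&=\delta g&&\text{in }\R\times\R^3,\label{S2}
\end{align}
and $\|\zeta'\ue\|_{\LL}+\|g\|_{\LL}\lesssim\lambda$. Since $U=0$ on the obstacle,
\begin{equation}\label{onK}
\Delta\psi=0\quad\text{and}\quad\nabla\psi=-w\qquad\text{on }K.
\end{equation}
Lemma \ref{lT} gives
\begin{equation}\label{weta}
\|w-w_\eta\|_{\LL}\lesssim\eta^{1/2},\qquad\|\partial_tw_\eta\|_{\LL}\lesssim\eta^{-3/2}+\lambda\eta^{-1/2}.
\end{equation}

A hat denotes the Fourier transform in time. The dual variable is $\tau$, and $\omega=\delta\tau$. Thus $|\omega|\le\lambda$ means $|\tau|\le\lambda^8$. Let $\Phi(\sigma)=\int_{|\tau|\ge\sigma}\|\hat w\|_2^2d\tau$, which is bounded. For $\sigma\ge\lambda^2$, Plancherel's theorem and \eqref{weta} with $\eta=\sigma^{-1/2}$ give
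\[
\Phi(\sigma)\lesssim\eta+\sigma^{-2}(\eta^{-3}+\lambda^2\eta^{-1})\lesssim\sigma^{-1/2}.
\]
Consequently
\begin{equation}\label{wkey}
\int_{|\omega|\le\lambda}\omega^2\|\hat w\|_2^2\,d\tau\le\delta^2\int_0^{\lambda^8}2\sigma\Phi(\sigma)\,d\sigma\lesssim\lambda^{-14}(\lambda^4+\lambda^{12})\lesssim\lambda^{-2}.
\end{equation}

\subsection{The Helmholtz equation}

Define $\ell(t)\in L^2(\Omega\cap B_{2L})$ by $(\ell,G)=\langle f,W[G]\rangle$. By Lemma \ref{lW}, the contributions of $\nabla U$ and $\zeta'\ue$ to $\ell$ have norm $\lesssim1+L\lambda$ in $\LL$. The contribution of $\Ne$ is bounded in $L^{4/3}_tL^2_x$, by \eqref{E3} and $\|W[G]\|_6\lesssim\|G\|_2$. Its Fourier transform is therefore bounded in $L^4_\tau L^2_x$, by the Hausdorff--Young inequality for Hilbert space valued functions. So its $L^2$ norm on $|\tau|\le\lambda^8$ is $\lesssim\lambda^2$. Altogether
\begin{equation}\label{ell}
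\Big(\int_{|\omega|\le\lambda}\|\hat\ell\|_2^2\,d\tau\Big)^{1/2}\lesssim\lambda^3 .
\end{equation}

We insert $W[G]$ in \eqref{S1}. Since $w$ is orthogonal to the gradient $W_0$, we have $(U,W[G])=-(\psi,G)-(w,W_1[G])$. Hence, for almost every $\tau$ and all $G\in L^2(\Omega\cap B_{2L})$,
\begin{equation}\label{H1}
(\hat r+i\omega\hat\psi,G)=-i\omega(\hat w,W_1[G])-\delta(\hat\ell,G).
\end{equation}
Eliminating $\hat r$ by means of \eqref{S2}, we find
\begin{equation}\label{H2}
(\Delta\hat\psi+\omega^2\hat\psi,G)=-\omega^2(\hat w,W_1[G])+\delta(\hat g+i\omega\hat\ell,G).
\end{equation}

\begin{proposition}\label{pK}
For almost every $\tau$, the quantity $I=I_\omega(\hat\psi(\tau))$ satisfies
\[
I\lesssim\omega^2\|\hat w\|_2^2+\delta\big(\|\hat g\|_2+|\omega|\|\hat\ell\|_2\big)\|\hat U\|_2+L^{-1}\|\hat U\|_2^2 .
\]
\end{proposition}
\begin{proof}
Write $\varphi=\hat\psi(\tau)$. We apply Lemma \ref{lM} and split the integral between $K$ and $\Omega$. On $K$, \eqref{onK} gives
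\begin{align}
-\re\int_K(\Delta\varphi+\omega^2\varphi)M\bar\varphi
&=-\omega^2\int_K(\tfrac12\dive X-\mu)|\varphi|^2+\omega^2\re\int_K\varphi\,X\cdot\overline{\hat w}\notag\\
&\le C|\omega|\,\|\hat w\|_2\,I^{1/2},\label{Kpart}
\end{align}
because the first term on the right is nonpositive.

On $\Omega$ we use \eqref{H2} with $G=\mathbf 1_\Omega M\bar\varphi$, for which $\|G\|_2\lesssim\|\hat U\|_2$. We claim that
\begin{equation}\label{gain}
|\omega|\,\|W_1[G]\|_2\lesssim I^{1/2}+|\omega|\,\|\hat w\|_2 .
\end{equation}
By Lemma \ref{lW} and duality, it suffices to bound $|\omega||(G,h)|$ for $h=\Delta^{-1}\dive Z$, where $Z$ is supported in $B_{2R}$ and $\|Z\|_2\le1$. We have $\|h\|_6\lesssim\|\nabla h\|_2\le1$, and $|h|+|x||\nabla h|\lesssim|x|^{-2}$ for $|x|\ge3R$. Therefore
\[
\int\jx^{3/2}\big(|\nabla h|+\jx^{-1}|h|\big)^2dx\lesssim1 .
\]
Integrating by parts in $\R^3$,
\[
(G,h)=-\big(\bar\varphi,\;X\cdot\nabla h+(\tfrac12\dive X+\mu)h\big)-\int_Kh\,M\bar\varphi .
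\]
The second entry of the pairing is pointwise $\lesssim\vartheta^{1/2}(|\nabla h|+\jx^{-1}|h|)$. So the pairing is $\lesssim\|\vartheta^{1/2}\jx^{-3/4}\varphi\|_2\le|\omega|^{-1}I^{1/2}$. By \eqref{onK}, the integral over $K$ is $\lesssim\|\hat w\|_2+\|\varphi\|_{L^2(K)}\lesssim\|\hat w\|_2+|\omega|^{-1}I^{1/2}$. This proves \eqref{gain}.

Lemma \ref{lM}, \eqref{H2}, \eqref{Kpart} and \eqref{gain} give the stated inequality with the extra term $C|\omega|\|\hat w\|_2I^{1/2}$ on the right. Since $I$ is finite, this term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
By \eqref{E1}, the times at which $\zeta\ne1$ contribute $O(\lambda^{-1})$. So does the region $|x|\ge L$, where $\jx^{-3/4}\le\lambda^{-3/2}$. It remains to estimate $\jx^{-3/4}(\nabla\hat\psi,\hat r)$ in $L^2(\R\times B_L)$.

\emph{Frequencies $|\omega|\le\lambda$.} Proposition \ref{pK}, \eqref{wkey} and \eqref{ell} yield
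\[
\int_{|\omega|\le\lambda}I\,d\tau\lesssim\lambda^{-2}+\lambda^{-7}(\lambda+\lambda^4)+\lambda^{-2}\lesssim\lambda^{-2}.
\]
This is the required bound for $\nabla\hat\psi$. Taking $G=\mathbf 1_{B_L}\jx^{-3/2}\overline{\hat r}$ in \eqref{H1} gives
\[
\|\jx^{-3/4}\hat r\|_{L^2(B_L)}\lesssim I^{1/2}+|\omega|\|\hat w\|_2+\delta\|\hat\ell\|_2,
\]
and the right hand side is $O(\lambda^{-1})$ in $L^2(\{|\omega|\le\lambda\},d\tau)$.

\emph{Frequencies $|\omega|>\lambda$.} By \eqref{S2},
\[
\|\hat r\|_2\le\lambda^{-1}\big(\|\dive\hat U\|_2+\delta\|\hat g\|_2\big),
\]
which is $O(\lambda^{-1})$ in $L^2_\tau$. Let $\eta=1/\lambda$ and $U^\sharp=J_\eta(\chi_\eta U)$. By \eqref{moll} and \eqref{layer}, $\|U-U^\sharp\|_{\LL}\lesssim\lambda^{-1}$. We use \eqref{S1} with $W=\chi_\eta J_\eta Z$, $\|Z\|_2\le1$, for which $\|W\|_2\le1$, $\|\nabla W\|_2\lesssim\lambda$ and $\|W\|_\infty\lesssim\lambda^{3/2}$. This gives
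\[
\delta\partial_tU^\sharp=-J_\eta(\chi_\eta\nabla r)+\delta f^\sharp,\qquad\|f^\sharp\|_{\LL}\lesssim\lambda^{3/2}.
\]
Thus $\|\widehat{U^\sharp}\|_2\lesssim\|\hat r\|_2+\delta\|\widehat{f^\sharp}\|_2$ for $|\omega|>\lambda$. Hence $\hat U$, and with it $\nabla\hat\psi=Q_0\hat U$, is $O(\lambda^{-1})$ in $L^2(\{|\omega|>\lambda\}\times\R^3)$.
\end{proof}

\section{Strong convergence}

\subsection{Strong convergence of $Q\ue$}

Lemma \ref{lQ} and Theorem \ref{tA} show that
\begin{equation}\label{QQ}
\|Q\ue-Q_0\ue\|_{L^2((0,T)\times\Omega)}\lesssim\lambda^{-1}.
\end{equation}
To obtain a bound without weight, we cut the obstacle out and use the free propagator. The splitting by a mollifier follows \cite{DM06,DM10}.

\begin{proposition}\label{pG}
Under \eqref{ID}, $\|Q_0\ue\|_{L^2_tL^4_x}\lesssim\e^{1/56}|\log\e|^{1/2}$. If $\partial\Omega$ is of class $C^2$, the same bound holds for $Q\ue$.
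\end{proposition}
\begin{proof}
Note that $\e^{1/56}=\lambda^{-1/4}$. We shall use the inequality
\begin{equation}\label{int}
\|v\|_{L^2_tL^4_x}\le\|v\|_{\LL}^{1/4}\|v\|_{L^2_tL^6_x}^{3/4}.
\end{equation}
It shows that $(1-\zeta)Q_0\ue$ is $O(\lambda^{-1/4})$ in $L^2_tL^4_x$, so we may consider $Q_0U$.

Take $\eta=\lambda^{-2}$ and set $Y=\chi(U-w_\eta)$ and $v=U-Y$. Since $\dive w_\eta=0$, in the whole of $\R\times\R^3$ we have
\[
\partial_tv+\delta^{-1}\nabla\big((1-\chi)r\big)=F_1+\delta^{-1}S_1,\qquad
\partial_t\big((1-\chi)r\big)+\delta^{-1}\dive v=F_2+\delta^{-1}S_2,
\]
where
\begin{align*}
F_1&=(1-\chi)(\Delta U-\zeta\Ne+\zeta'\ue),&F_2&=(1-\chi)g,\\
S_1&=-r\nabla\chi+\delta\chi\,\partial_tw_\eta,&S_2&=-\nabla\chi\cdot(U-w_\eta).
\end{align*}
Both $Y$ and $S$ are supported in $\overline B_{2R}$. Since $U-w_\eta=Q_0U+(w-w_\eta)$, Theorem \ref{tA} and \eqref{weta} give
\[
\|Y\|_{\LL}+\|S\|_{\LL}\lesssim\lambda^{-1}.
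\]
With $J=J_{1/\lambda}$, Duhamel's formula reads
\[
Q_0U=(I-J)Q_0U+JQ_0Y+\int_0^t\mathcal A\Big(\frac{t-t'}\delta\Big)J\big(F+\delta^{-1}S\big)(t')\,dt' .
\]
By \eqref{moll}, the first two terms are $O(\lambda^{-1/4})$ in $L^2_tL^4_x$.

By Proposition \ref{pE} and the embedding $L^{3/2}\subset H^{-1}$, the source $F$ is bounded in $L^1_tH^{-1}_x$. Hence $\|JF\|_{L^1_t\dot H^{1/2}_x}\lesssim\lambda^{3/2}$. By \eqref{str} and Minkowski's inequality, its contribution is $\lesssim\delta^{1/4}\lambda^{3/2}=\lambda^{-1/4}$ in $L^4_tL^4_x$, and so also in $L^2(0,T;L^4)$.

Finally, Lemma \ref{lout}, in the variable $s=t/\delta$, bounds the contribution of $S$ by $C\lambda^{3/4}(\log(T/\delta))^{1/2}\lambda^{-1}$. This proves the first assertion.

If $\partial\Omega$ is of class $C^2$, elliptic regularity for the Neumann problem shows that $Q$ is bounded on $H^1(\Omega)^3$. Then $Q\ue-Q_0\ue$ is bounded in $L^2(0,T;L^6(\Omega))$, and we apply \eqref{QQ} and \eqref{int}.
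\end{proof}

\subsection{Strong convergence of $P\ue$}

\begin{proposition}\label{pC}
Under \eqref{ID}, every sequence $\e\to0$ has a subsequence along which $\ue$ and $P\ue$ converge to the same limit in $L^2(0,T;L^2(\Omega\cap B))$, for every ball $B$.
\end{proposition}
\begin{proof}
For small $h>0$, Lemma \ref{lT} with $\eta=h^{1/2}$ gives
\[
\|P_0\ue(\cdot+h)-P_0\ue\|_{L^2(0,T-h;L^2)}\lesssim\eta^{1/2}+h\eta^{-3/2}\lesssim h^{1/4}.
\]
By \eqref{E2}, Simon's theorem and a diagonal argument, a subsequence of $P_0\ue$ converges in $L^2(0,T;L^2(B))$ for every $B$. The differences $\ue-P_0\ue=Q_0\ue$ and $\ue-P\ue=Q\ue$ tend to zero locally, by Theorem \ref{tA} and \eqref{QQ}.
\end{proof}

\section{Proof of Theorem \ref{tM}}

\begin{itemize}
\item[\bf(i)] Combine Theorem \ref{tA} with \eqref{QQ}.

\item[\bf(ii)] For $4\le q<6$, interpolate Proposition \ref{pG}, with weight $2(6-q)/q$, against the bound in $L^2_tL^6_x$. For $2<q<4$, interpolate it, with weight $2(q-2)/q$, against the bound in $\LL$.

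\item[\bf(iii)] This follows from \eqref{E2} and Proposition \ref{pC}. By (i) we also have $Qu=0$, so $\dive u=0$.

\item[\bf(iv)] By (iii) and \eqref{E3}, $\Ne\rightharpoonup(u\cdot\nabla)u$ in $L^{4/3}_tL^{6/5}_x$. Let $G\in C_c^\infty((0,T)\times\Omega)$ and $W(t)=W[G(t)]$. Then \eqref{weak} gives
\[
\int_0^T(\pe,G)\,dt=\int_0^T\big[-(\ue,\partial_tW)+(\nabla\ue,\nabla W)+(\Ne,W)\big]dt .
\]
The right hand side converges. Its limit defines a distribution $p$, by Lemma \ref{lW}. We can now pass to the limit in each term of the first equation of \eqref{AC}.

\item[\bf(v)] For divergence free $W\in C_c^\infty(\Omega)^3$ and every $t$,
\[
(P\ue(t),W)=(\ue_0,W)-\int_0^t\big[(\nabla\ue,\nabla W)+(\Ne,W)\big]ds .
\]
The right hand side converges for every $t$ to a continuous function of $t$. By \eqref{E1} and density, $u$ has a weakly continuous representative with $P\ue(t)\rightharpoonup u(t)$ for every $t$. In particular $u(0)=Pu_0$.

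\item[\bf(vi)] Use $\|P\ue(t)\|_2\le\|\ue(t)\|_2$ and weak lower semicontinuity in \eqref{en}. For well prepared data, $E^\e(0)\to\frac12\|u(0)\|_2^2$.\qed
\end{itemize}

\section{Proof of Theorem \ref{tO}}

In this section norms and pairings are taken over $\Omega$ unless stated otherwise, the notation of Sections 5 and 6 is released, and constants may depend on an integer $m\ge2$. Write $x=(y,z)\in\R^2\times\R$ and $H(y)=1-|y|^{2m}$. Let $K$ consist of two smooth bodies facing each other, chosen so that $\Omega$ is connected and
\[
\Omega\cap\{|y|<\tfrac12,\ |z|<2\}=\{|y|<\tfrac12,\ |z|<H(y)\}.
\]
For a large even integer $n$ put $\kappa=n^{-1/(m+1)}$ and $h=\kappa^{m-1}$. Then $n\kappa^{2m}=h$ and $nh=\kappa^{-2}$.

We first construct a mode of bouncing ball type, in the classical manner (compare \cite{KR}). The flatness of the walls makes its tangential derivatives small.

\begin{lemma}\label{lq}
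There are $\omega=n\pi+o(1)$ and a real $\psi\in C^\infty(\overline\Omega)$, even in $z$ and supported in $\{|y|\le\frac13,\ |z|\le H(y)\}$, such that the normal derivative of $\psi$ vanishes on $\partial\Omega$ and
\[
\|\psi\|_2\to1,\qquad\|\Delta\psi+\omega^2\psi\|_2\lesssim n^{-10},\qquad\|\nabla^2\psi\|_2+\|\nabla\psi\|_\infty\lesssim n^2 .
\]
Moreover, $v(y)=(\nabla_y\psi)(y,H(y))$ satisfies
\[
\|\nabla^kv\|_{L^2(\R^2)}+\kappa\|\nabla^kv\|_{L^\infty(\R^2)}\lesssim\kappa^{-1-k},\qquad k=0,1,2 .
\]
\end{lemma}
\begin{proof}
Let $f\in\mathcal S(\R^2)$ be real and let $\nu\in\R$; both will range in bounded sets. Let $\chi_0\in C_c^\infty(\R^2)$ be radial and equal to $1$ near $0$. Put
\[
\omega=n\pi+h\nu,\qquad Y=y/\kappa,\qquad\Lambda(\xi)=(\omega^2-\kappa^{-2}|\xi|^2)^{1/2},
\]
and, with Fourier multipliers acting in $Y$,
\[
\psi_0=\kappa^{-1}\re\big(e^{in\pi z}a(Y,z)\big),\qquad a(\cdot,z)=e^{iz(\Lambda(D)-n\pi)}\chi_0(\kappa D)f .
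\]
Then $\psi_0=\kappa^{-1}\cos(z\Lambda(D))\chi_0(\kappa D)f$ is even in $z$, and $\Delta\psi_0+\omega^2\psi_0=0$.

On the support of $\chi_0(\kappa\xi)$ we have $|\xi|^2/(\kappa\omega)^2\lesssim\kappa^{2m-2}$. Taylor's formula gives
\[
\Lambda(\xi)-n\pi\sim h\Big(\nu-\frac{|\xi|^2}{2\pi}+\sum_{j\ge1}\kappa^jc_j(\nu,\xi)\Big),
\]
with polynomial $c_j$ and with remainders of polynomial growth in $\xi$, together with their derivatives. Hence $a$ has a complete expansion in integer powers of $\kappa$ in $C^\infty([-2,2];\mathcal S(\R^2))$, beginning with
\[
a=f+ihz\big(\nu+\tfrac1{2\pi}\Delta_Y\big)f+O(\kappa h).
\]
On the upper wall $z=1-\kappa^{2m}|Y|^{2m}$ and $e^{in\pi z}=e^{-i\pi h|Y|^{2m}}$. Expanding once more, we obtain for $|y|\le\frac12$
\begin{equation}\label{defect}
(\partial_z-\nabla H\cdot\nabla_y)\psi_0\big|_{z=H}\sim-\pi\kappa^{-3}\Big((\nu-\mathcal L)f+\sum_{j\ge1}\kappa^jB_jf\Big),
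\end{equation}
where $\mathcal L=-\frac1{2\pi}\Delta_Y+\pi|Y|^{2m}$. The $B_j$ are real differential operators whose coefficients are polynomials in $Y$ and $\nu$. The remainders are uniformly small with all derivatives, because the decay of $a$ absorbs all powers of $Y$.

The lowest eigenvalue $\nu_0$ of $\mathcal L$ is simple and has a real normalized eigenfunction $f_0\in\mathcal S$. The operator $\nu_0-\mathcal L$ is a bijection of $\mathcal S\cap f_0^\perp$. Insert $f=\sum_{j\le J}\kappa^jf_j$ and $\nu=\sum_{j\le J}\kappa^j\nu_j$ in \eqref{defect}. The coefficient of $\kappa^j$, $j\ge1$, in the bracket vanishes if
\[
(\nu_0-\mathcal L)f_j+\nu_jf_0=F_j,
\]
where $F_j\in\mathcal S$ depends only on the previous terms. We take $\nu_j=\int F_jf_0$ and solve for $f_j$. For $J$ large and fixed, \eqref{defect} is $O(n^{-20})$ in $C^4(\{|y|\le\frac12\})$.

Let $\psi_1$ be $\psi_0$ multiplied by a fixed cutoff in $y$, equal to $1$ for $|y|\le\frac14$ and supported in $|y|\le\frac13$. The errors so produced are smaller than any power of $1/n$, by the decay of $a$. Thus $\rho=(\partial_z-\nabla H\cdot\nabla_y)\psi_1|_{z=H}$ is $O(n^{-20})$ in $C^4$. In the gap between the walls we set
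\[
\psi=\psi_1-\frac{\rho(y)\,(z^2-H^2)}{2H(1+|\nabla H|^2)},
\]
and we set $\psi=0$ elsewhere. This function satisfies the Neumann condition exactly, and its Helmholtz residual is $O(n^{-18})$. The other bounds follow from the formula for $\psi_0$, since $a$ is bounded in $C^\infty([-2,2];\mathcal S)$ and tends to $f_0$. In particular, up to negligible terms, $v$ is $\kappa^{-2}$ times a function of $Y$ which decays rapidly with all its derivatives, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tO}]
We choose
\[
\eta=n^{-4}\kappa^{-2},\qquad\tau=\eta^{-2},\qquad\delta=\omega/\tau,\qquad\e=\delta^2 .
\]
Then $\e$ is comparable to $n^{-14+8/(m+1)}$, $\delta^{-1}\lesssim n^7$, and $\eta/\kappa\to0$.

\emph{Step 1: the no-slip condition.} Let $\Theta\in C_c^\infty([0,1))$ satisfy $\Theta(0)=0$ and $\Theta'(0)=1$. In the upper half of the gap, with $s=(H(y)-z)/\eta$, define
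\[
b=\big(v\,\Theta'(s),\ \nabla H\cdot v\,\Theta'(s)+\eta(\dive_yv)\,\Theta(s)\big).
\]
Extend $b$ by reflection to the lower half, and by zero to the rest of $\Omega$. Direct computation gives $\dive b=0$, and $b=\nabla\psi$ on $\partial\Omega$ by the Neumann condition. By Lemma \ref{lq},
\[
\|b\|_2\lesssim\eta^{1/2}\kappa^{-1}\to0,\qquad\|\nabla b\|_2\lesssim\eta^{-1/2}\kappa^{-1}=n^2,\qquad\|b\|_\infty\lesssim\kappa^{-2}\le n .
\]
Since $b$ is supported in $\Sigma_\eta$, \eqref{layer} gives for $u\in H^1_0(\Omega)^3$
\begin{equation}\label{ub}
\tau|(u,b)|\lesssim\eta^{-2}\,\eta\,\eta^{1/2}\kappa^{-1}\|\nabla u\|_2=n^2\|\nabla u\|_2 .
\end{equation}
Also $\|\nabla\psi\|_2^2=\omega^2\|\psi\|_2^2+o(1)$. Hence $V=(\nabla\psi-b)/\omega$ belongs to $H^1_0(\Omega)^3$ and
\[
\|V\|_2\to1,\qquad\|\nabla V\|_2+\|V\|_\infty\lesssim n,\qquad\|\dive V+\omega\psi\|_2\lesssim n^{-11}.
\]

\emph{Step 2: persistence of the wave.} Let $A=1/\log n$, and let $(\ue,\pe)$ be any weak solution with $\ue_0=AV$ and $\pe_0=0$. By \eqref{en},
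\[
\|\ue\|_{L^\infty_tL^2_x}+\|\delta\pe\|_{L^\infty_tL^2_x}+\|\nabla\ue\|_{\LL}\lesssim A\le1 .
\]
Put $\alpha=(\ue,V)$ and $\beta=(\delta\pe,\psi)$. From \eqref{weak}, and from $\|\Ne\|_1\lesssim\|\nabla\ue\|_2$, we get
\[
|\alpha'+\tau\beta|\lesssim n^{-4}A+n\|\nabla\ue\|_2 .
\]
The second equation of \eqref{AC} gives $\beta'=\delta^{-1}(\ue,\nabla\psi)=\tau\alpha+\tau\omega^{-1}(\ue,b)$. By \eqref{ub}, $|\beta'-\tau\alpha|\lesssim n\|\nabla\ue\|_2$. Integrating the resulting equation for $\alpha+i\beta$, we find
\[
\big|\alpha(t)+i\beta(t)-A\|V\|_2^2\,e^{i\tau t}\big|\lesssim A\,(t+nt^{1/2}).
\]
Fix $c>0$ so small that the left hand side is at most $A/4$ for $t\le t_*=cn^{-2}$. For large $n$ it follows that $|\alpha(t)|\ge A/8$ whenever $t\le t_*$ and $|\cos\tau t|\ge\frac12$. These times form a set of measure at least $t_*/2$, because $\tau t_*\to\infty$.

\emph{Step 3: conclusion.} We have $(Q\ue,\nabla\psi)=(\ue,\nabla\psi)=\omega\alpha+o(A)$, and $\psi$ is supported in $B_2$. Thus $\|Q\ue(t)\|_{L^2(\Omega\cap B_2)}\gtrsim A$ at the times just described. Therefore, for large $n$,
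\[
\|Q\ue\|_{L^2(0,T;L^2(\Omega\cap B_2))}\gtrsim\frac An\gtrsim\frac{\e^{\,1/(14-8/(m+1))}}{|\log\e|}.
\]
Given $\gamma>1/14$, it suffices to choose $m$ with $1/(14-8/(m+1))<\gamma$.
\end{proof}

\end{document}
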